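\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\f}{\mathcal F}
\newcommand{\ff}{\mathcal F^*}
\newcommand{\F}{\mathbb F}
\newcommand{\Heis}{\mathcal H}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Elation generalised quadrangles of order $(s,p)$]{A short classification of the elation generalised quadrangles of order $(s,p)$, for $p$ prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bamberg, Penttila and Schneider that an
elation generalised quadrangle of order $(s,p)$, with $p$ prime, is classical or
a flock quadrangle. The argument uses the first two terms of the upper central
series of the elation group, and reads off the flock from the Kantor family.
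\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalised quadrangle} of \emph{order} $(s,t)$ is a partial linear space
with $s+1$ points on every line and $t+1$ lines on every point, in which a point
off a line is collinear with exactly one point of that line. It is an
\emph{elation generalised quadrangle} if some group of collineations, the
\emph{elation group}, fixes all lines on a point $P$ and permutes regularly the
points not collinear with $P$. We assume throughout that $s,t>1$. (The value
$s=1$ gives only the dual grids.)

Bloemen, Thas and Van Maldeghem \cite{BTvM} proved that an elation generalised
quadrangle is classical when $s$ is prime. When $t$ is prime there are further
examples, coming from flocks of a quadratic cone, and Bamberg, Penttila and
Schneider \cite{BPS} showed that there are no others.

\begin{thm}[\cite{BPS}]\label{main}
Let $p$ be a prime. Every elation generalised quadrangle of order $(s,p)$ is
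classical or a flock quadrangle.
\end{thm}

The only earlier proof known to us is the original one. Its main step is a case
analysis of groups of order $p^5$. This step relies on \cite{BTvM}, on the
classification of the ovoids of $\mathsf Q(4,p)$ by Ball, Govaerts and Storme
\cite{BGS}, on a characterisation of $\mathsf Q(5,q)$ due to Brown \cite{Brown}
and to Brouns, Thas and Van Maldeghem \cite{Brouns}, and on results of
Hachenberger \cite{Hach}. The quadrangle is then identified by means of BLT-sets
and Knarr's construction \cite{Knarr}.

We use none of these results. Apart from standard descriptions of the objects
involved, the geometry we quote consists of Higman's inequality, Segre's theorem
on ovals (only for $s=p$), and the uniqueness of two small quadrangles (only for
$p=2$). The heart of the proof is a direct argument for the following statement,
whose terms are explained in Section~\ref{background}.

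\begin{thm}\label{structure}
Let $p$ be an odd prime and let $(G,\f,\ff)$ be a Kantor family of order
$(p^2,p)$. Then $Z(G)$ has order $p$, the quotient $G/Z(G)$ is abelian, and
$A_i^*=A_iZ(G)$ for all $i$.
\end{thm}

Some ingredients have antecedents. The Sylow argument in Lemma~\ref{orders} is
Frohardt's \cite{Fro}. The idea of intersecting a normal subgroup with the members
of a Kantor family is found in \cite{Hach} and \cite{BPS}, and Lemma~\ref{noabelian}
replaces the appeal in \cite{BPS} to the non-existence of spreads of
$\mathsf Q(4,p)$. Lemma~\ref{centre} implies that the quadrangle is a skew
translation quadrangle; K.~Thas \cite[Introduction]{KTcentral} remarks that this
follows easily from the hypotheses. That a Kantor family in a Heisenberg group
leads to a flock is shown by other methods in \cite{BPS} and, more generally, in
\cite{KTflocks}. Our coordinates are those of Kantor \cite{Kantor} and Payne
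\cite{Payne}.

Sections \ref{background} and \ref{flocks} fix the definitions and reduce the
problem to $s\in\{p,p^2\}$. Section~\ref{p5} contains the lemmas on groups of
order $p^5$. We deduce Theorem~\ref{structure} in Section~\ref{proofstructure} and
Theorem~\ref{main} in Section~\ref{proofmain}.

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}b^{-1}ab$. The derived subgroup of $G$ is
$G'$, the centre is $Z(G)$, and the \emph{second centre} $Z_2(G)$ is the preimage
in $G$ of the centre of $G/Z(G)$. Recall that groups of order at most $p^2$ are
abelian, that a non-trivial normal subgroup of a finite $p$-group meets the centre
non-trivially, and that $[G',Z_2(G)]=1$ in any group \cite[5.1.11]{Robinson}.

\section{Quadrangles and Their Kantor Families}\label{background}

\subsection*{Standard facts}

We quote the following.
\begin{enumerate}
\item[(Q1)] A generalised quadrangle of order $(s,t)$ has $s\le t^2$
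  (Higman's inequality, \cite[1.2.3]{FGQ}).
\item[(Q2)] The only generalised quadrangles of orders $(2,2)$ and $(4,2)$ are the
  classical ones, $\mathsf W(2)$ and $\mathsf H(3,4)$ \cite[5.2.3, 5.3.2]{FGQ}.
\item[(Q3)] The classical quadrangles $\mathsf W(p)$ and $\mathsf Q(4,p)$ are
  elation generalised quadrangles of order $(p,p)$, and for $p$ odd they are not
  isomorphic \cite[3.2.1 and Chapters 8, 9]{FGQ}.
\item[(Q4)] For $p$ odd, a set of $p+1$ points of $\PG(2,p)$, no three collinear,
  is a non-singular conic (Segre \cite{Segre}).
\end{enumerate}

\subsection*{Kantor families}

A \emph{Kantor family} $(G,\f,\ff)$ of \emph{order} $(s,t)$ consists of a group
$G$ of order $s^2t$ and collections $\f=\{A_0,\dots,A_t\}$ and
$\ff=\{A_0^*,\dots,A_t^*\}$ of subgroups, with $A_i\le A_i^*$, $|A_i|=s$ and
$|A_i^*|=st$, such that for distinct $i,j,k$,
\[
A_i^*\cap A_j=1\quad\text{(\emph{tangency condition})},\qquad
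A_iA_j\cap A_k=1\quad\text{(\emph{triple condition})}.
\]
The cosets of these subgroups define an elation generalised quadrangle of order
$(s,t)$ with elation group $G$, and each elation generalised quadrangle is
obtained in this manner \cite[\S8.2]{FGQ}. Isomorphic families give isomorphic
quadrangles, so we work only with the family.

\begin{lem}\label{basic}
In a Kantor family of order $(s,t)$, the following hold for $i\ne j$.
\begin{enumerate}
\item[(i)] $G=A_jA_i^*$, and all conjugates of $A_j$ meet all conjugates of $A_i$
  trivially.
\item[(ii)] Each element of $G\setminus A_i^*$ has the form $ab$, where $a\in A_i$
  and $1\ne b\in A_k$ for some $k\ne i$.
\item[(iii)] If $s>t$, then no subgroup of order $s^2$ contains both $A_i$ and
  $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Comparing orders gives $G=A_jA_i^*$. So any conjugate of $A_j$ is $A_j^g$ with
$g\in A_i^*$, and $A_j^g\cap A_i^*=(A_j\cap A_i^*)^g=1$.

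(ii) Consider the $t(s-1)$ cosets $A_ib$ with $1\ne b\in A_k$ and $k\ne i$. By the
two conditions, they lie outside $A_i^*$ and are distinct. They therefore cover
all $s^2t-st$ elements of $G\setminus A_i^*$.

(iii) Such a subgroup would equal $A_iA_j$. It would have index $t$ and meet a
third member of $\f$ trivially, forcing $s\le t$.
\end{proof}

\begin{lem}\label{orders}
If $p$ is prime and there is a Kantor family of order $(s,p)$, then $s=p$ or
$s=p^2$.
\end{lem}

\begin{proof}
By (Q1) we have $s\le p^2$. Suppose that a prime $r\ne p$ divides $s$, and let $m$
be the largest power of $r$ dividing $s$. A Sylow $r$-subgroup $R$ of $G$ has
order $m^2$, and contains a conjugate of a Sylow $r$-subgroup of each $A_i$. By
Lemma~\ref{basic}(i), these $p+1$ subgroups of order $m$ meet pairwise trivially.
Thus $(p+1)(m-1)\le m^2-1$, and as $m\ne p$ we get $m>p$.

This applies to each prime divisor of $s$ other than $p$. Hence $s/m$ is either
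$1$ or at least $p$, and $s\le p^2$ leaves only $s=m$. Now $R$ has order $s^2$ and
index $p$, so it has at most $p$ conjugates. Each of the $p+1$ subgroups $A_i$
lies in a conjugate of $R$, so two lie in the same one. This contradicts
Lemma~\ref{basic}(iii).
\end{proof}

\section{Flock Quadrangles and Heisenberg Groups}\label{flocks}

\subsection*{Heisenberg groups}

Let $p$ be an odd prime and let $V=\F_p^n$, written as row vectors. The
\emph{Heisenberg group} $\Heis_n$ is the set $V\times\F_p\times V$ with product
\[
(\alpha,c,\beta)(\alpha',c',\beta')
=(\alpha+\alpha',\;c+c'+\beta\alpha'^{\,T},\;\beta+\beta').
\]
It is extraspecial of exponent $p$, and its centre consists of the elements
$(0,c,0)$. For a quadratic form $Q(\alpha)=\frac12\alpha K\alpha^T$, with $K$
symmetric, we have subgroups
\[
A(Q)=\{(\alpha,Q(\alpha),\alpha K):\alpha\in V\},\qquad
A(\infty)=\{(0,0,\beta):\beta\in V\}.
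\]
A quadratic form is \emph{anisotropic} if its only zero is $\alpha=0$.

\subsection*{Flock quadrangles}

A \emph{flock} of the cone $X_0X_1=X_2^2$ in $\PG(3,p)$ is a set of $p$ plane
conics which together cover each point other than the vertex exactly once. These
points have the form $(u^2,v^2,uv,w)$ with $(u,v)\ne(0,0)$. To the form
$Q(u,v)=xu^2+yuv+zv^2$ attach the plane $xX_0+zX_1+yX_2+X_3=0$. It contains the
point above precisely when $w=-Q(u,v)$. Consequently, the planes of
$Q_0,\dots,Q_{p-1}$ cut out a flock if and only if $Q_i-Q_j$ is anisotropic for
all $i\ne j$.

In that case the subgroups $A(Q_0),\dots,A(Q_{p-1}),A(\infty)$, together with
their products with the centre, form a Kantor family in $\Heis_2$. Its quadrangle
is, by definition, the \emph{flock quadrangle} of the flock. This is the
construction of Kantor \cite{Kantor}, Payne \cite{Payne} and J.~A.~Thas
\cite{Thas87}.

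\section{Kantor Families of Order $(p^2,p)$}\label{p5}

In this section and the next, $p$ is prime, $(G,\f,\ff)$ is a Kantor family of
order $(p^2,p)$, and $Z=Z(G)$. Thus $|G|=p^5$ and each $A_i$ is abelian. By
Lemma~\ref{basic}(iii), any two members of $\f$ generate $G$. We shall use twice
an observation familiar from the theory of factorised groups.

\begin{lem}\label{factors}
Let a group be generated by abelian subgroups $A$ and $B$. If $a\in A$ and
$b\in B$ have central product, then both are central.
\end{lem}

\begin{proof}
The element $b=a^{-1}(ab)$ commutes with $A$ as well as with $B$. So $b$ is
central, and hence so is $a$.
\end{proof}

\begin{lem}\label{centre}
We have $|Z|=p$, and $A_i^*=A_i\times Z$ for all $i$.
\end{lem}

\begin{proof}
Suppose that some member of $\f$, say $A_0$, contains a central subgroup $N$ of
order $p$. Then $A_1N$ is a subgroup of order $p^3$ contained in $A_1A_0$. It
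meets $A_2$ trivially, so $G=A_2A_1N$. Take $a\in A_0\setminus N$ and write
$a=a_2a_1n$ accordingly. Then $1\ne an^{-1}\in A_2A_1\cap A_0$, against the triple
condition. Hence $Z\cap A_i=1$ for all $i$.

If $z\in Z\setminus A_i^*$, then Lemma~\ref{basic}(ii) gives $z=ab$ with
$a\in A_i$ and $1\ne b\in A_k$ for some $k\ne i$. By Lemma~\ref{factors}, $b$ is
central, which we have just excluded. So $Z\le A_i^*$. As $Z\ne1$ and
$|A_i^*:A_i|=p$, the lemma follows.
\end{proof}

\begin{lem}\label{noabelian}
If $p$ is odd, then $G$ has no abelian normal subgroup $Y$ of order $p^3$ such
that $Z\le Y$ and $|Y\cap A_i|=p$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $Y$ is such a subgroup. Put $N_i=Y\cap A_i$ and fix
$b\in A_1\setminus Y$. As $p\ge3$, the indices $2$ and $3$ are both available. We
claim that $N_0^b\le N_1N_k$ for $k\in\{2,3\}$.

Since $G=A_0A_k^*=A_0A_kZ$, there are $a\in A_0$, $c\in A_k$ and $z\in Z$ with
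$c=abz$. The subgroup $N_1N_k$ has index $p$ in $Y$, so if the claim fails then
$Y=N_0^bN_1N_k$. Writing $z=n_0^bn_1n_k$ with $n_i\in N_i$, we find that
\[
(an_0)(bn_1)=cn_k^{-1}\in A_0A_1\cap A_k=1.
\]
Therefore $bn_1\in A_0\cap A_1=1$, which is absurd because $b\notin Y$. This
proves the claim.

The subgroups $N_1N_2$ and $N_1N_3$ have order $p^2$, and they are distinct by the
triple condition. So they meet in $N_1$, and $N_0^b\le N_1$. But $b$ centralises
$N_1$, whence $N_0\le N_1$, a contradiction.
\end{proof}

\section{The Proof of Theorem \ref{structure}}\label{proofstructure}

In view of Lemma~\ref{centre}, it remains to show that $\ov G=G/Z$ is abelian.
Assume that it is not, and put $Y=Z_2(G)$, so that $1<|\ov Y|<p^4$. We show that
$Y$ has the properties forbidden by Lemma~\ref{noabelian}.

Let $i\ne j$. By Lemma~\ref{centre} and the tangency condition, $\ov A_i$ and
$\ov A_j$ are abelian groups of order $p^2$ that meet trivially. Thus
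$\ov G=\ov A_i\ov A_j$, and Lemma~\ref{factors} gives
$\ov Y=(\ov Y\cap\ov A_i)(\ov Y\cap\ov A_j)$. Hence
\[
|\ov Y|=|Y\cap A_i|\,|Y\cap A_j|\qquad\text{for all }i\ne j.
\]
There are at least three indices, so all the groups $Y\cap A_i$ have the same
order. This order must be $p$, and then $|Y|=p^3$.

The derived subgroup of $\ov G$ is non-trivial and normal, so it meets the centre
$\ov Y$ non-trivially. Thus there is $y\in G'\cap Y$ with $y\notin Z$. Since
$[G',Y]=1$, the subgroup $\langle y\rangle Z$ is central in $Y$. Its index in $Y$
is at most $p$, so $Y$ is abelian. This contradicts Lemma~\ref{noabelian}.\qed

\section{The Proof of Theorem \ref{main}}\label{proofmain}

We first put the Kantor family into coordinates. One calculation serves for both
$s=p$ and $s=p^2$.

\begin{thm}\label{coords}
Let $p$ be an odd prime, let $n\in\{1,2\}$, and let $(G,\f,\ff)$ be a Kantor
family of order $(p^n,p)$. Suppose that $Z=Z(G)$ has order $p$, that $G/Z$ is
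abelian, and that $A_i^*=A_iZ$ for all $i$. Then $G$ can be identified with
$\Heis_n$ so that $A_p=A(\infty)$ and $A_i=A(Q_i)$ for $0\le i<p$, where the $Q_i$
are quadratic forms whose pairwise differences are anisotropic.
\end{thm}

\begin{proof}
The groups $A_i$ are abelian and meet $Z$ trivially, and each element of $G$ is
uniquely a product from $A_0ZA_p$. As $G'\le Z$, commutation is a bimultiplicative
map $A_p\times A_0\to Z$. It is non-degenerate, for an element of either factor
that commutes with the other factor is central. Since
$[b^p,a]=[b,a^p]=[b,a]^p=1$ for $a\in A_0$ and $b\in A_p$, both factors are
elementary abelian.

Fix a generator $z$ of $Z$. Choosing dual bases, we obtain isomorphisms
$\alpha\mapsto a_\alpha$ and $\beta\mapsto b_\beta$ from $V=\F_p^n$ onto $A_0$ and
$A_p$ such that $[b_\beta,a_\alpha]=z^{\beta\alpha^T}$. Then
$a_\alpha z^cb_\beta\mapsto(\alpha,c,\beta)$ identifies $G$ with $\Heis_n$, and
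$A_p$ with $A(\infty)$.

Let $0\le i<p$. The homomorphism $(\alpha,c,\beta)\mapsto\alpha$ has kernel
$A_p^*$, so it maps $A_i$ isomorphically onto $V$. The third coordinate is also a
homomorphism, so
\[
A_i=\{(\alpha,f_i(\alpha),\alpha K_i):\alpha\in V\}
\]
for a matrix $K_i$ and a function $f_i$ satisfying
$f_i(\alpha+\alpha')=f_i(\alpha)+f_i(\alpha')+\alpha K_i\alpha'^{\,T}$.
Interchanging $\alpha$ and $\alpha'$ shows that $K_i$ is symmetric. Put
$Q_i(\alpha)=\frac12\alpha K_i\alpha^T$. Then $\ell_i=f_i-Q_i$ is additive, and
hence linear over $\F_p$.

If $i\ne j$ and $f_i(\alpha)=f_j(\alpha)$, then
\[
(\alpha,f_i(\alpha),\alpha K_i)
=(\alpha,f_j(\alpha),\alpha K_j)\,(0,0,\alpha K_i-\alpha K_j)
\in A_jA_p\cap A_i=1.
\]
So $f_i-f_j$ vanishes only at $0$, and it remains to prove that every $\ell_i$ is
zero.

We have $f_0=0$ and $K_0=0$, so let $0<i<p$. Then $Q_i\ne0$, since otherwise
$A_i\le A_0^*$. If $Q_i(\alpha)\ell_i(\alpha)\ne0$ for some $\alpha$, then
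$f_i=f_i-f_0$ vanishes at the non-zero vector $\lambda\alpha$, where
$\lambda=-\ell_i(\alpha)/Q_i(\alpha)$. This is impossible, so $Q_i\ell_i$ vanishes
on all of $V$. For $n=1$ this gives $\ell_i=0$ at once. For $n=2$, the form $Q_i$
vanishes on at most two of the $p+1\ge4$ one-dimensional subspaces of $V$. So
$\ell_i$ vanishes on at least two of them, and again $\ell_i=0$.
\end{proof}

\subsection*{Completing the classification}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal S$ be an elation generalised quadrangle of order $(s,p)$, with
Kantor family $(G,\f,\ff)$. By Lemma~\ref{orders}, $s=p$ or $s=p^2$. If $p=2$,
then $\mathcal S$ is classical by (Q2), so assume that $p$ is odd.

If $s=p^2$, then Theorems \ref{structure} and \ref{coords} identify $(G,\f,\ff)$
with one of the families of Section~\ref{flocks}. Thus $\mathcal S$ is a flock
quadrangle.

Now let $s=p$, so that $|G|=p^3$. By (Q3), it suffices to show that there are at
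most two Kantor families of order $(p,p)$ up to isomorphism. Their quadrangles
must then be $\mathsf W(p)$ and $\mathsf Q(4,p)$.

If $G$ is abelian, then $G=A_0\times A_1\times A_2\cong\F_p^3$. The $A_i$ are
$p+1$ points of $\PG(2,p)$, no three collinear, and $A_i^*$ is the unique tangent
at $A_i$. By (Q4) the points form a non-singular conic. All such conics are
projectively equivalent, so this case gives at most one family.

If $G$ is not abelian, then $Z=Z(G)$ has order $p$ and $G/Z$ is abelian. Each
$A_i^*$ has index $p$, so it is normal and contains $Z$. The tangency condition
gives $Z\cap A_i=1$, and hence $A_i^*=A_iZ$. Thus Theorem~\ref{coords} applies
with $n=1$. The $p$ forms $Q_i$ are distinct, so they are all the quadratic forms
on $\F_p$. This case also gives at most one family.
\end{proof}

\end{document}
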